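\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\kclique}{\textsc{$k$-Clique}}
\newcommand{\ETH}{\textsf{ETH}}

\begin{document}

\title{On a Short Proof of the Lower Bound for\\ Approximating Parameterized $k$-Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \kclique{} problem asks for $k$ pairwise adjacent vertices in an $n$-vertex graph. Lin, Ren, Sun and Wang proved that, under the \emph{Exponential Time Hypothesis} (\ETH), it cannot be approximated within any constant factor in $f(k)n^{o(\log k)}$ time.

We give a one-page proof of this theorem. Our reduction writes a clique as an integer matrix $A$ and tests the identity $t(AR)=(tA)R$. Soundness follows by using one pigeonhole argument twice. No finite fields, polynomials, Sidon sets, locally testable codes or gap amplification are needed.

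The reduction starts from exact \kclique{}, so its content does not depend on the status of \ETH{}: such an approximation algorithm would solve \kclique{} exactly in $F(k)n^{o(k)}$ time. It also recovers the known hardness of $k^{o(1)}$-factor approximation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \kclique{} consists of a simple graph on $n$ vertices and an integer $k$, and the task is to find $k$ pairwise adjacent vertices. The problem is NP-complete \cite{Kar72}, and the size of a largest clique is NP-hard to approximate within $n^{1-\varepsilon}$ \cite{Zuc07}. With $k$ as the parameter, the problem is $\mathsf{W[1]}$-complete \cite{DF95}, and \ETH{} excludes $f(k)n^{o(k)}$-time algorithms for it \cite{CHKX06}.

Parameterized approximation took longer to understand. Chalermsook et al.\ \cite{CCK17} excluded every nontrivial FPT-approximation under \textsf{Gap-ETH}, a hypothesis that supplies a gap from the start. Lin \cite{Lin21} was the first to create a gap from an exact instance, and showed that constant factor approximation is $\mathsf{W[1]}$-hard. Lin, Ren, Sun and Wang then reduced the growth of the parameter and obtained the following bound.

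\begin{theorem}[\cite{LRSW22}]
\label{thm:main}
Let $c>1$ be a constant and $f$ a computable function. Unless \ETH{} fails, there is no $f(k)n^{o(\log k)}$-time algorithm that outputs a clique with at least $k/c$ vertices whenever its input graph has a $k$-clique.
\end{theorem}

Larger exponents were later obtained with heavier algebraic tools \cite{LRSW23,GLRSW24}. Two shorter routes to Theorem~\ref{thm:main} are also known. Chen, Feng, Laekhanukit and Liu \cite{CFLL25} gave a self-reduction of \kclique{} based on Sidon sets. A recent note edited by Laekhanukit \cite{Lae26}, building on Chen, Laekhanukit and Zheng \cite{CLZ26}, combines coded caching with polynomial interpolation. Its goal is total FPT-inapproximability, but with suitable parameters its reduction gives Theorem~\ref{thm:main} as well, even with a larger exponent. Each of these proofs first builds an auxiliary algebraic or combinatorial structure, which leads us to ask:

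\begin{center}
\textit{Can Theorem~\ref{thm:main} be proved with just matrix multiplication and the pigeonhole principle?}
\end{center}

We show that it can. Recent preprints report $2^{o(n)}$-time algorithms for \textsc{3SAT} \cite{Ope26,Ant26}, and if they are correct, every statement that assumes \ETH{} holds vacuously. We make no use of them. We prove instead the following unconditional implication, from which Theorem~\ref{thm:main} follows by the standard lower bound for exact \kclique{}.

\begin{theorem}
\label{thm:exact}
If \kclique{} can be approximated within some constant factor $c>1$ in $f(k)n^{o(\log k)}$ time for a computable $f$, then it can be decided exactly in $F(k)n^{o(k)}$ time for a computable $F$.
\end{theorem}

Changing one parameter of the reduction also gives the subpolynomial inapproximability shown in \cite{LRSW22} under \ETH{} and by Karthik and Khot \cite{KK22} under $\mathsf{W[1]}\ne\mathsf{FPT}$.

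\begin{corollary}
\label{cor:ratio}
If \kclique{} has a $g(k)$-FPT-approximation for a computable $g(k)=k^{o(1)}$, then $\mathsf{W[1]}=\mathsf{FPT}$ and \ETH{} fails.
\end{corollary}

Theorem~\ref{thm:exact} and Corollary~\ref{cor:ratio} also follow from the reduction of \cite{CFLL25}. Our contribution is the proof.

\subsection{Our Techniques}

\noindent\textbf{From a clique to a matrix.}
Name each vertex by $k$ digits in base about $n^{1/k}$. A $k$-clique then becomes a $k\times k$ matrix $A$ with one column per vertex. There are about $n^k$ such matrices, but a linear combination of rows or of columns with small coefficients takes only $O_k(n)$ values. We create one group of vertices for each row vector $t$ and each two-column matrix $R$ with entries in $\{1,\dots,q\}$. A vertex of this group claims values for $tA$ and $AR$.

If $R$ and $R'$ differ in exactly one entry of each column, then $AR-AR'$ reveals two columns of $A$, and we test that they are adjacent. Storing all linear combinations is the Hadamard encoding of \cite{Lin21,CFLL25}. Keeping the two endpoints of an edge in separate combinations is also done in \cite{CLZ26}.
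\medskip

\noindent\textbf{Forcing a single matrix.}
The difficulty is that different claims might come from different matrices. To prevent this, we test $t(AR')=(tA)R'$ between every two vertices. In a large clique, the claims about $tA$ determine a matrix $A$ row by row, and the test then forces \emph{every} claim about $AR'$ to be correct.

This test is a variant of the consistency test of \cite[Lemma 4.4]{CLZ26} and \cite{Lae26}. There, vertices are encoded as polynomials, the role of $t$ is played by evaluation at a point, and $A$ is recovered by interpolation. Checking rows against columns is much older, and appears in key distribution \cite{Blo84} and verifiable secret sharing \cite{BGW88}. Our simplification is to let $t$ and $R$ range over the same grid. One pigeonhole lemma then finds both the pairs that determine $A$ and the pairs that check its edges.
\medskip

\noindent\textbf{Comparison with earlier proofs.}
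\begin{itemize}
\item The proof in \cite{LRSW22} passes through \textsc{$k$-VectorSum}, dimension reduction, low-degree and linearity tests, local decoding and graph products. All of these steps disappear.
\item The proof in \cite{CFLL25} constructs higher-order linear Sidon sets over a finite field. It then decodes separately around each vertex of the clique and counts the directions in which decoding fails. Here the names of the vertices are arbitrary, and a single matrix explains the whole clique. Our new parameter is $q^{3k}$ rather than $q^k$, which does not affect the results.
\item The proof in \cite{Lae26} needs a storage scheme with its recovery lemma, polynomial encodings with interpolation, and a regrouping of the input to fit the scheme. We need none of these, although we borrow its use of digits over the integers. That note and \cite{CLZ26} reach much larger gaps than ours.
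\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{sec:pre} fixes the definitions and proves the pigeonhole lemma. Section~\ref{sec:lowerbound} contains the reduction and the proofs of Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:ratio} derives Corollary~\ref{cor:ratio}, and Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}
\label{sec:pre}

We write $[m]=\{1,\dots,m\}$. The column vector $e_i$ is the $i$-th unit vector of length $k$, and $(u\mid v)$ is the matrix with columns $u$ and $v$. Matrix arithmetic is over the rationals.

\subsection{Problems}
\begin{itemize}
\item \textsc{3SAT}. Decide whether a given 3-CNF formula is satisfiable.
\item \kclique{}. Decide whether a given simple graph has $k$ pairwise adjacent vertices.
\end{itemize}
An algorithm \emph{approximates \kclique{} within $g(k)$} if it outputs a clique of size at least $k/g(k)$ whenever the graph has a $k$-clique. It is a \emph{$g(k)$-FPT-approximation} if it runs in $f(k)n^{O(1)}$ time for a computable $f$. Algorithms are deterministic, and their time bounds hold on all inputs.

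In \cite{LRSW22} the input graph comes partitioned into $k$ groups, with one vertex to be chosen from each. Our reduction outputs graphs in this form, so the lower bounds hold for both versions of the problem.

\subsection{Hypotheses}

\begin{hypothesis}[\ETH{} \cite{IP01,IPZ01}]
No algorithm solves \textsc{3SAT} on formulas with $n$ variables and $O(n)$ clauses in $2^{o(n)}$ time.
\end{hypothesis}

We use \ETH{} only through the following textbook fact, which involves no gap. Its short proof is recalled in Appendix~\ref{app:exact}.

\begin{lemma}[\cite{CHKX06}]
\label{lem:exact}
If \kclique{} can be decided in $F(k)n^{o(k)}$ time for a computable $F$, then \ETH{} fails.
\end{lemma}

\subsection{Pigeonhole Principle}

\begin{lemma}
\label{lem:pigeon}
Let $S\subseteq[q]^m$ with $|S|>q^{m-1}$, and let $T\subseteq[m]$ be nonempty. Then $S$ contains two points that differ in every coordinate of $T$ and in no other coordinate.
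\end{lemma}
\begin{proof}
Adding $1$ modulo $q$ to all coordinates in $T$ splits $[q]^m$ into $q^{m-1}$ cycles of length $q$. Some cycle contains two points of $S$, and these differ exactly on $T$.
\end{proof}

\section{A Short Proof of the Lower Bound for Constant Gap \kclique{}}
\label{sec:lowerbound}

\subsection{Reduction from \kclique{} to Gap \kclique{}}

\begin{theorem}
\label{thm:reduction}
Given an $n$-vertex graph $G$ and integers $k,q\ge2$, put
\[
K=q^{3k},\qquad N=(2kq^2)^{3k}\,n^3 .
\]
In $N^{O(1)}$ time one can construct a graph $G'$ with at most $N$ vertices, partitioned into $K$ independent sets, with the following properties.
\begin{itemize}
\item (Completeness.) If $G$ has a $k$-clique, then $G'$ has a $K$-clique.
\item (Soundness.) If $G'$ has a clique with more than $K/q$ vertices, then $G$ has a $k$-clique.
\end{itemize}
\end{theorem}

\noindent\textbf{Construction of the Graph.}
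Let $B=\lceil n^{1/k}\rceil$, and identify the vertices of $G$ with the lexicographically first $n$ column vectors in $[B]^k$.

A \emph{position} is a pair $(t,R)$ with $t\in[q]^{1\times k}$ and $R\in[q]^{k\times2}$. We view it as a point of $[q]^{3k}$, so there are $K$ positions. The vertices of $G'$ at position $(t,R)$ are the tuples $(t,R,z,X)$ with
\[
z\in[kqB]^{1\times k},\qquad X\in[kqB]^{k\times2},\qquad tX=zR .
\]
Vertices at the same position are not adjacent. Two vertices $(t,R,z,X)$ and $(t',R',z',X')$ at different positions are adjacent if and only if they pass both of the following tests, each of which is symmetric in the two vertices.
\begin{description}
\item[Consistency test.] $tX'=zR'$ and $t'X=z'R$.
\item[Edge test.] If $R-R'=(ae_i\mid be_j)$ with $a,b\ne0$ and $i\ne j$, then $X-X'=(au\mid bv)$ for some adjacent vertices $u,v$ of $G$.
\end{description}
Since $B\le2n^{1/k}$, there are at most $q^{3k}(kqB)^{3k}\le N$ tuples to consider. Listing them and testing all pairs takes $N^{O(1)}$ time.
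\medskip

\noindent\textbf{Proof of Completeness.}
Let $A\in[B]^{k\times k}$ be a matrix whose columns $v_1,\dots,v_k$ form a clique in $G$. At each position $(t,R)$ choose $z=tA$ and $X=AR$, whose entries lie in $[kqB]$. For any two positions, equal or not, $tX'=tAR'=zR'$. So the chosen tuples are vertices and pass the consistency test. If $R-R'=(ae_i\mid be_j)$, then $X-X'=A(R-R')=(av_i\mid bv_j)$, so they pass the edge test too. They form a $K$-clique.
\medskip

\noindent\textbf{Proof of Soundness.}
Let $C$ be a clique of $G'$ with $|C|>K/q=q^{3k-1}$. Its members have distinct positions, so Lemma~\ref{lem:pigeon} applies to the set of these positions.

\begin{lemma}
\label{lem:matrix}
There is a matrix $A\in\mathbb{Q}^{k\times k}$ such that $X^*=AR^*$ for every $(t^*,R^*,z^*,X^*)\in C$.
\end{lemma}
\begin{proof}
For each $\ell\in[k]$, Lemma~\ref{lem:pigeon} gives members $(t,R,z,X)$ and $(t',R',z',X')$ of $C$ with $t-t'=ae_\ell^{\top}$ and $a\neq0$. Define row $\ell$ of $A$ to be $(z-z')/a$.

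Every $(t^*,R^*,z^*,X^*)\in C$ satisfies
\[
tX^*=zR^*\qquad\text{and}\qquad t'X^*=z'R^* .
\]
Each equation is the consistency test if the two members involved are distinct, and is part of the definition of a vertex if they coincide. Subtracting and dividing by $a$ gives $e_\ell^\top X^*=e_\ell^\top AR^*$. Hence $X^*$ and $AR^*$ agree in every row.
\end{proof}

Now fix distinct $i,j\in[k]$. Apply Lemma~\ref{lem:pigeon} to the two coordinates $R_{i,1}$ and $R_{j,2}$. It gives two members of $C$ with $R-R'=(ae_i\mid be_j)$ and $a,b\ne0$. By Lemma~\ref{lem:matrix},
\[
X-X'=A(R-R')=(a\,Ae_i\mid b\,Ae_j).
\]
The edge test therefore says that $Ae_i$ and $Ae_j$ are adjacent vertices of $G$. In particular they are distinct. This holds for all $i\ne j$, so the columns of $A$ form a $k$-clique in $G$, and Theorem~\ref{thm:reduction} is proved. \qed

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:main}]
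Suppose an algorithm approximates \kclique{} within $c$ in $f(k)n^{h(k)}$ time, where $0\le h(k)=o(\log k)$. Fix an integer $q>c$. Given $G$ and $k\ge2$, build $G'$ by Theorem~\ref{thm:reduction} and run the algorithm on $(G',K)$. Accept if and only if the output is a clique with more than $K/q$ vertices.

If $G$ has a $k$-clique, then by completeness the output is a clique of size at least $K/c>K/q$, and we accept. If $G$ has no $k$-clique, then by soundness we reject.

Since $q$ is a constant, $h(K)=h(q^{3k})=o(k)$. The total running time is at most
\[
f(K)\,N^{h(K)}+N^{O(1)}\;\le\;\bigl(f(q^{3k})+1\bigr)\,(2kq^2)^{O(k^2)}\;n^{3h(K)+O(1)}\;=\;F(k)\,n^{o(k)}
\]
for a computable $F$. This proves Theorem~\ref{thm:exact}. Together with Lemma~\ref{lem:exact}, it proves Theorem~\ref{thm:main}.
\end{proof}

\section{Hardness of $k^{o(1)}$-Ratio FPT-Approximation}
\label{sec:ratio}

Theorem~\ref{thm:reduction} allows $q$ to depend on $k$, so a growing gap needs no separate amplification step. The same observation is used in \cite{CFLL25}.

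\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
For fixed $k$ we have $g(q^{3k})=q^{o(1)}$ as $q\to\infty$. So from $k$ we can compute an integer $q\ge2$ with $g(q^{3k})<q$. Run the reduction with this $q$, apply the $g$-approximation to $(G',K)$, and accept as in the previous proof. This decides \kclique{}, because $K/g(K)>K/q$. Both $K$ and $N/n^3$ are computable functions of $k$, so the procedure runs in FPT time. Since \kclique{} is $\mathsf{W[1]}$-complete \cite{DF95}, we get $\mathsf{W[1]}=\mathsf{FPT}$. By Lemma~\ref{lem:exact}, \ETH{} fails as well.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the $n^{\Omega(\log k)}$ lower bound for constant gap \kclique{} from the associativity of matrix multiplication and the pigeonhole principle. The logarithm comes from using all $q^{3k}$ points of the grid as positions. We leave open how far equally simple arguments can go.

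\medskip
\noindent\textbf{Question 1.} Is there a comparably short proof that a constant factor approximation of \kclique{} in $f(k)n^{o(k)}$ time gives an exact algorithm running in $F(k)n^{o(k)}$ time?

\appendix
\section{Proof of Lemma~\ref{lem:exact}}
\label{app:exact}

The argument is the standard one and is not new.

\begin{proof}
Suppose \kclique{} can be decided in $F(k)n^{H(k)}$ time, where $0\le H(k)=o(k)$. Let $\varphi$ be a 3-CNF formula with $m$ clauses. Run a fixed machine computing $F$ for $m$ steps on each of the inputs $1,\dots,\lceil\log m\rceil$. Let $k$ be the largest input on which it halts with $F(k)\le m$, or $k=1$ if there is none. This takes polynomial time, and $k\to\infty$ as $m\to\infty$.

Split the clauses into $k$ blocks of size at most $\lceil m/k\rceil$. For each block, create one vertex for every assignment to its variables that satisfies all its clauses. Join two vertices from different blocks if they agree on their common variables. The resulting graph has a $k$-clique if and only if $\varphi$ is satisfiable, and it has at most $k\cdot8^{\lceil m/k\rceil}=2^{O(m/k)}$ vertices.

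For large $m$, building the graph and running the algorithm takes time
\[
m^{O(1)}\,2^{O(m/k)}+m\cdot2^{O(mH(k)/k)}=2^{o(m)} .
\]
When $m$ is linear in the number of variables, this contradicts \ETH{}.
\end{proof}

\end{document}
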